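\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\db}{\overleftarrow{d}\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Time reversal of free diffusions]{Time reversal of free diffusions:\\ a short proof from the It\^o isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dabrowski's theorem that a free diffusion, run backwards, solves a free SDE driven by an explicit free Brownian motion. The proof covers operator-valued noise and the whole time interval. It uses only part of the original hypotheses, and no stochastic calculus beyond the It\^o isometry. We also recover the first order regularity of conjugate variables along a free Brownian motion.
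\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu's non-microstates free entropy \cite{Vo} is obtained by integrating free Fisher information along the process $X_t=X_0+S_t$, where $S$ is a free Brownian motion. The Fisher information of $X_t$ is the squared norm of its conjugate variable $\xi_t$. Dabrowski \cite{D14} discovered that the same variable governs the process backwards in time. He showed that
\[
\overline S_t=S_{T-t}-S_T+\int_0^t\xi_{T-u}\,du
\]
is a free Brownian motion for the reversed filtration, so that
\[
X_{T-t}=X_T-\int_0^t\xi_{T-u}\,du+\overline S_t
\]
is again a free SDE. His theorem \cite[Propositions 15 and 18]{D14} applies to a general class of free diffusions over a subalgebra, with non-constant diffusion coefficients, which includes the liberation process. From it he deduced that, for almost every $t$, $\xi_t$ is in the domain of the closed free difference quotient.

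We give a short proof of the general theorem (Theorem \ref{main}) and of this consequence (Corollary \ref{conj}). As in \cite{D14}, the reversed SDE comes from an identity between forward and backward stochastic integrals. Let $\beta_t=S_t-\int_0^t\xi_u\,du$, let $\delta_u$ be the derivation giving the diffusion coefficient, and let $U_u$ depend only on the state at time $u$. The identity is
\[
\int U_u\#\db_u=\int U_u\#dS_u-\int\delta_u^*U_u\,du .
\]
In \cite{D14} it is first proved for a class of regular integrands, by computing a quadratic covariation whose limit produces the last term. It is then extended by duality and by the theory of Dirichlet forms. This is the long part of the argument, and it requires a continuous filtration and an extension of the derivations to the algebra of the future.

Our observation is that the covariation never has to be computed. Both sides of the identity are reversed martingales, so it is enough to show that their difference has zero quadratic variation. At that precision the last term can be ignored, and so can the difference between evaluating an integrand at the left or at the right end of a short interval. What remains is one triangle inequality (Lemma \ref{ends}). The same inequality gives the covariance of $\overline S$.

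As a result we need no It\^o product formula, Burkholder--Gundy inequality or Dirichlet form to prove the theorem, and the singularity of $\xi$ at time $0$ needs no separate treatment. Conditions (C.0) (apart from Assumption (B)), (C.3), (C.4), (C.5) and the second equation in (C.6) of \cite{D14} are not used.

Several ingredients come from earlier work. For classical diffusions, time reversal was established in \cite{An,Fo,HP,MNS}, and the formula for the reversed Brownian motion is Pardoux's \cite{Pa}. The use of a backward Kolmogorov equation to find reversed martingales goes back to \cite{HP,Pa}. Its free version, Proposition \ref{mart} below, is due to Dabrowski \cite[Lemma 17]{D14}, who also notes there that the finite variation term does not contribute to the $L^2$ norm. We keep his plan of recognizing $\overline S$ by the free L\'evy theorem of \cite{BCG,D10}, and his idea of obtaining regularity by duality. That a martingale with zero quadratic variation vanishes is a classical principle, familiar from the Fukushima and Lyons--Zheng \cite{LZ} decompositions. Whatever we use from \cite{D14} is proved here, and so is the easy case of L\'evy's theorem that we need.

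We know of no other proof of the general theorem. It is applied in \cite{D16} and in \cite{Das}; the latter also derives a one-variable case from matrix models, at the level of spectral laws. Related developments of free stochastic calculus, which we do not need, are in \cite{JKN,Ue}.

Section 1 fixes the setting and proves four elementary lemmas. Section 2 states and proves the theorem: it constructs the reversed martingales in 2.1, the reversed Brownian motion in 2.2 and the reversed SDE in 2.3. Section 3 contains the application to conjugate variables. We do not revisit the further results of \cite[Section 3]{D14} on null covariation, liberation gradients and pairs of projections.

\section{Preliminaries}

\subsection{Notation}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We write $E_N$ for the trace preserving conditional expectation onto a von Neumann subalgebra $N$. Scalar products are linear in the second variable. We fix $T>0$, an integer $p\ge1$, a von Neumann subalgebra $B$, and a normal unital completely positive map $\eta:B\to B$ with $\tau(\eta(x)y)=\tau(x\eta(y))$. We also write $\eta$ for $\eta\circ E_B:M\to B$. This map preserves $\tau$ and contracts $\|\cdot\|_2$.

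Let $a\otimes_ib$ denote the tensor $a\otimes b$ placed in the $i$-th component of $(M\otimes M)^p$. For a $p$-tuple $x$, put $(a\otimes_ib)\#x=ax^ib$. The $M$-bimodule $\cH$ is the separated completion of $(M\otimes M)^p$ for
\[
\la a\otimes_ib,c\otimes_jd\ra=1_{i=j}\,\tau(b^*\eta(a^*c)d).
\]
Note that $\|a\otimes_ib\|\le\min(\|a\|\,\|b\|_2,\|a\|_2\|b\|)$. For $B\subset N\subset M$, let $\cH(N)$ be the closed span of the $a\otimes_ib$ with $a,b\in N$. The orthogonal projection onto $\cH(N)$ is $E_N\otimes E_N$.

The letter $I$ always stands for an interval $[s,t]\subset[0,T]$, and $X_I=X_t-X_s$ is the increment of a process $X$. In a sum $\sum_I$, the interval $I=[s,t]$ runs over a partition of a fixed interval $J$, and limits are taken as the mesh tends to $0$. For elements of $L^2(M)$ indexed by intervals, we write
\[
x_I\approx y_I\qquad\text{if}\qquad\sum_I\|x_I-y_I\|_2^2\longrightarrow0 .
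\]
This equivalence relation respects linear combinations. If $g\ge0$ is integrable, then $\sum_I(\int_Ig)^2\le\max_I\int_Ig\cdot\int_Jg\to0$. Hence
\begin{equation}\label{fv}
\int_IV_u\,du\approx0\qquad\text{for }V\in L^1([0,T];L^2(M)).
\end{equation}

\subsection{Free Brownian motion and L\'evy's characterization}
Let $(\cB_t)$ be an increasing family of von Neumann subalgebras containing $B$. No continuity is assumed. A \emph{Brownian motion} for $(\cB_t)$ will mean a $B$-free Brownian motion of covariance $\eta$. This is an adapted $p$-tuple $S$ of self-adjoint processes, with $S_0=0$, such that each $(S_I^i)_i$ is a $B$-valued semicircular family of covariance $1_{i=j}|I|\eta$, free from $\cB_s$ over $B$ (see \cite{Sh99}). By associativity of free products, the increments after time $s$ are then jointly semicircular and free from $\cB_s$ over $B$. One has $\|S^i_I\|\le2\sqrt{|I|}$ and
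\begin{equation}\label{cov}
E_{\cB_s}(S_I^i)=0,\qquad E_{\cB_s}(S_I^i\,c\,S_I^j)=1_{i=j}\,|I|\,\eta(c)\quad(c\in\cB_s).
\end{equation}

A process $U\in L^2([0,T];\cH)$ is \emph{adapted} if $U_u\in\cH(\cB_u)$ almost everywhere. The step processes $1_I\,a\otimes_ib$ with $a,b\in\cB_s$ are total among adapted processes: average over $[u-h,u]$ to get a continuous process, then freeze it at left endpoints. By \eqref{cov}, the rule $1_I\,a\otimes_ib\mapsto aS_I^ib$ extends to an isometry $U\mapsto\int U\#dS$ into $L^2(M)$, as in \cite{BS}. The integral over $I$ lies in $L^2(\cB_t)\ominus L^2(\cB_s)$. The isometry gives
\begin{equation}\label{freeze}
\int_IU\#dS\approx U_s\#S_I\qquad\text{if $U$ is adapted and continuous.}
\end{equation}

The next lemma is an easy case of the free L\'evy theorem of \cite{BCG,D10}. We prove it by the usual recursion on moments.

\begin{lemma}\label{levy}
Let $Z$ be an adapted $p$-tuple of self-adjoint processes satisfying \eqref{cov}, with $Z_0=0$. Suppose that $\|Z^i_I\|\le2\sqrt{|I|}+\int_Ig$ for an integrable function $g\ge0$. Then $Z$ is a Brownian motion.
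\end{lemma}

\begin{proof}
Fix $r$ and put $X_t=Z_t-Z_r$ for $t\ge r$. Consider a word $w_t=c_0X_t^{i_1}c_1\cdots X_t^{i_k}c_k$, with $k\ge1$ and $c_l\in\cB_r$. For $r\le s<t$, substitute $X_t=X_s+Z_I$ and expand. By \eqref{cov},
\[
E_{\cB_s}(w_t)-w_s=|I|\sum w'_s\,\eta(w''_s)\,w'''_s+O\bigl(\max_i\|Z^i_I\|^3\bigr),
\]
where the sum is over all factorizations $w=w'X^iw''X^iw'''$ and all $i$. Our bound makes $Z$ norm continuous and gives $\sum_I\|Z_I^i\|^3\to0$. Applying $E_{\cB_r}$ and summing over a partition, we obtain
\[
E_{\cB_r}(w_t)=\sum\int_r^tE_{\cB_r}\bigl(w'_u\,\eta(E_{\cB_r}w''_u)\,w'''_u\bigr)\,du .
\]
Only words of degree at most $k-2$ occur on the right, so these equations determine all the $E_{\cB_r}(w_t)$ by induction. They also hold for $X_t=S'_{t-r}$, where $S'$ is a Brownian motion free from $\cB_r$ over $B$ in an amalgamated free product. Thus $Z_t-Z_r$ and $S'_{t-r}$ have the same joint moments with $\cB_r$.
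\end{proof}

\subsection{Free diffusions and time dependent test functions}
We use the setting of \cite{D14}.

\medskip\noindent\textbf{Assumption (S):}
\begin{enumerate}
\item $A$ is a unital $*$-algebra containing $B$, and $Q\in A^p$. The maps $\delta_1,\dots,\delta_p:A\to A\otimes A$ are derivations vanishing on $B$. They are real: $\delta_i(P^*)=\delta_i(P)^*$, where $(a\otimes b)^*=b^*\otimes a^*$. We write $\delta=(\delta_1,\dots,\delta_p)$.
\item For $t\in[0,T]$, $\alpha_t:A\to M$ is a $*$-homomorphism equal to the identity on $B$, and $\sup_t\|\alpha_t(P)\|<\infty$ for each $P\in A$. We also write $\alpha_t$ for $\alpha_t\otimes\alpha_t$.
\item $S$ is a Brownian motion for $\cF_t=W^*(\alpha_u(A),S_u:u\le t)$, and for $P\in A$,
\begin{equation}\label{sde}
\alpha_t(P)=\alpha_0(P)+\int_0^tL_u(P)\,du+\int_0^t\alpha_u(\delta P)\#dS_u .
\end{equation}
Here $L_u(P)=\alpha_u(\delta P)\#\alpha_u(Q)+\Lambda_u(P)$ and, with $m$ denoting multiplication,
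\[
\Lambda_u(P)=\frac12\sum_im\circ(\alpha_u\otimes\eta\alpha_u\otimes\alpha_u)\bigl((\delta_i\otimes1+1\otimes\delta_i)\delta_iP\bigr).
\]
\end{enumerate}

The algebras of the present and of the future are
\[
N_t=W^*(\alpha_t(A)),\qquad\cG_t=W^*(\alpha_u(A),S_u-S_t:t\le u\le T),
\]
and we put $E_t=E_{N_t}$. The family $(\cG_t)$ is decreasing.

The integrands in \eqref{sde} are bounded, so $\alpha_u(P)$ is $L^2$-continuous in $u$. It follows that $\alpha_u(\delta P)\in\cH$ and $L_u(P)\in L^2(M)$ are continuous too. Let $\cC$ be the separated completion of $A$ for the seminorm
\[
\|P\|_{\cC}=\sup_u\bigl(\|\alpha_u(P)\|_2+\|\alpha_u(\delta P)\|+\|L_u(P)\|_2\bigr).
\]
By uniform convergence, $\alpha_u(K)$, $\alpha_u(\delta K)$ and $L_u(K)$ are defined for $K\in\cC$, are jointly continuous in $(u,K)$, and satisfy \eqref{sde}.

\begin{lemma}\label{ito}
If $J=[v,w]$ and $K\in C^1(J;\cC)$, then
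\[
\alpha_w(K_w)-\alpha_v(K_v)=\int_J\bigl(\alpha_u(\dot K_u)+L_u(K_u)\bigr)\,du+\int_J\alpha_u(\delta K_u)\#dS_u .
\]
\end{lemma}

\begin{proof}
Equation \eqref{sde} for the fixed element $K_s$ gives
\[
\alpha_t(K_t)-\alpha_s(K_s)=\int_I\bigl(\alpha_t(\dot K_u)+L_u(K_s)\bigr)\,du+\int_I\alpha_u(\delta K_s)\#dS_u .
\]
Sum over a partition of $J$. By joint continuity, the integrands converge uniformly to those in the statement.
\end{proof}

\subsection{Amalgamated freeness and fields of subspaces}
We record two standard facts.

\begin{lemma}\label{free}
Let $\cF,\cG\subset M$ be free over a common subalgebra $N$, and put $E=E_N$. Then $E_{\cG}=E$ on $L^2(\cF)$ and $E_{\cF}=E$ on $L^2(\cG)$. If $x\in\cF$ and $E(x)=0$, then
\[
\tau(y\,c\,x\,d)=\tau\bigl(y\,E(c)\,x\,E(d)\bigr)\qquad(y\in L^2(\cF),\ c,d\in\cG).
\]
\end{lemma}

\begin{proof}
Write $z^\circ=z-E(z)$. Freeness gives $\tau(zc^\circ)=0$ for $z\in\cF$ and $c\in\cG$, which is the first assertion. For the second, we may assume $y\in\cF$. Expand $c=E(c)+c^\circ$ and $d=E(d)+d^\circ$. The terms containing exactly one of $c^\circ,d^\circ$ vanish by the first assertion and traciality. The term containing both is $\tau(y^\circ c^\circ xd^\circ)+\tau((E(y)c^\circ)xd^\circ)$, which vanishes by freeness.
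\end{proof}

\begin{lemma}\label{field}
Let $\mathcal V$ be a vector space of continuous maps from a compact interval $J$ to a Hilbert space $\cK$. Let $\cK_u$ be the closure of $\{G_u:G\in\mathcal V\}$, and let $\Gamma$ be the closed subspace of those $F\in L^2(J;\cK)$ with $F_u\in\cK_u$ almost everywhere. Then the products $fG$, with $f\in C(J)$ and $G\in\mathcal V$, are total in $\Gamma$. Every $F\in\Gamma^\perp$ satisfies $F_u\perp\cK_u$ almost everywhere.
\end{lemma}

\begin{proof}
Let $F$ be orthogonal to all the $fG$. For each $G$, the function $\la F_v,G_v\ra$ vanishes almost everywhere. If $u$ is a Lebesgue point of $F$, then for every $G$ we get
$\la F_u,G_u\ra=\lim_{h\to0}h^{-1}\int_u^{u+h}\la F_v,G_v\ra\,dv=0$.
Thus $F_u\perp\cK_u$ almost everywhere, and in particular $F\perp\Gamma$. Both assertions follow.
\end{proof}

\section{Construction of the reversed diffusion}

Throughout this section we assume (S) and the following.

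\medskip\noindent\textbf{Assumption (R):}
\begin{enumerate}
\item For every $t$, the algebras $\cF_t$ and $\cG_t$ are free over $N_t$.
\item For $u\in(0,T]$ there are conjugate variables $\xi_u^i\in N_u$, that is,
\[
\tau(\xi_u^i\,\alpha_u(P))=\la1\otimes_i1,\alpha_u(\delta P)\ra\qquad(P\in A).
\]
The maps $u\mapsto\xi^i_u\in L^2(M)$ are strongly measurable, and $\int_0^T\|\xi_u^i\|\,du<\infty$.
\item For every $P\in A$ and $t\in(0,T]$ there is $K\in C^1([0,t];\cC)$ such that $K_t=P$ and $\alpha_u(\dot K_u)+L_u(K_u)=0$ for $u\le t$.
\end{enumerate}

The $\xi_u^i$ are self-adjoint, because the functional in (R.2) is hermitian.

\begin{remark}\label{compare}
Assumption (C) of \cite{D14} implies (S) and (R). Indeed, it includes Assumption (B) of that paper, which gives (S) with $L_u=\alpha_u\circ\Delta_{Q,u}$. The supremum in (S.2) is the one used to define the $C^*$-norms in \cite[Section 1.4]{D14}.

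Condition (B.2) asks either for (R.1) or for a strong solution. In the second case $\cG_t$ is generated by $N_t$ and $D=W^*(B,S_u-S_t:u\ge t)$, and (R.1) is the associativity relation $\cF_t*_BD=\cF_t*_{N_t}(N_t*_BD)$.

Conditions (C.1) and (C.2) give one-sided continuity of $\xi$ and $\|\xi_u^i\|\le C/\sqrt u$, hence (R.2). The first equation of (C.6) gives (R.3), since the $C^2$ norm used there dominates a multiple of $\|\cdot\|_{\cC}$.
\end{remark}

We begin with Voiculescu's formula for the adjoint of a derivation \cite{Vo}.

\begin{lemma}\label{adjoint}
For $u>0$, the rule $\delta_u(\alpha_u(P))=\alpha_u(\delta P)$ defines a closable operator from $L^2(N_u)$ to $\cH(N_u)$ with domain $\alpha_u(A)$. The domain of $\delta_u^*$ contains $\alpha_u((A\otimes A)^p)$, and
\begin{equation}\label{lap}
\delta_u^*\delta_u\alpha_u(P)=\alpha_u(\delta P)\#\xi_u-2\Lambda_u(P).
\end{equation}
\end{lemma}

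\begin{proof}
Take $a,b,P\in A$ and write $\delta_ia=\sum a'\otimes a''$, $\delta_ib=\sum b'\otimes b''$. We omit $\alpha_u$ from the notation. The Leibniz rule, the reality of $\delta$ and the symmetry of $\eta$ give
\begin{align*}
\la a\otimes_ib,\delta P\ra
&=\la1\otimes_i1,\ \delta(a^*Pb^*)-\delta(a^*)Pb^*-a^*P\delta(b^*)\ra\\
&=\Bigl\la a\xi_u^ib-\sum a'\eta(a'')b-\sum a\,\eta(b')b'',\ P\Bigr\ra .
\end{align*}
The tensors $a\otimes_ib$ are total in $\cH(N_u)$. Hence $\delta_u$ is well defined and has a densely defined adjoint, given by the last line. Summing over the tensors that make up $\delta P$ yields \eqref{lap}.
\end{proof}

Put
\[
\beta_t=S_t-\int_0^t\xi_u\,du,\qquad\overline S_t=\beta_{T-t}-\beta_T,\qquad\overline\alpha_t=\alpha_{T-t}.
\]
Since $\xi_u^i\in N_u$, we have $\beta^i_I\in\cF_t\cap\cG_s$, and the reversed filtration $\overline{\cF}_t=W^*(\overline\alpha_u(A),\overline S_u:u\le t)$ is equal to $\cG_{T-t}$. By Remark \ref{compare}, the following statement contains \cite[Propositions 15 and 18]{D14}.

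\begin{theorem}\label{main}
Assume \textup{(S)} and \textup{(R)}.
\begin{enumerate}
\item $(\overline S_t)_{t\in[0,T]}$ is a $B$-free Brownian motion of covariance $\eta$ for $(\overline{\cF}_t)$.
\item For all $P\in A$ and $t\in[0,T]$,
\[
\overline\alpha_t(P)=\overline\alpha_0(P)-\int_{T-t}^T\bigl(L_u(P)+\delta_u^*\delta_u\alpha_u(P)\bigr)\,du+\int_0^t\overline\alpha_u(\delta P)\#d\overline S_u .
\]
This is equation \eqref{sde} for $(\overline\alpha,\overline S)$, with the drift $\overline\alpha_u(Q)$ replaced by $-\overline\alpha_u(Q)-\xi_{T-u}$. The new drift belongs to $L^1([0,T];L^q(M)^p)$ for every $q\in[1,\infty)$.
\end{enumerate}
\end{theorem}

The proof is carried out in the original time variable.

\subsection{Reversed martingales}
Call $U\in L^2([0,T];\cH)$ \emph{biadapted} if $U_u\in\cH(N_u)$ almost everywhere. By Lemma \ref{field}, the processes
\begin{equation}\label{elem}
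U_u=a_u\otimes_ib_u,\qquad a_u=f(u)\alpha_u(a),\quad b_u=\alpha_u(b)\qquad(f\in C[0,T],\ a,b\in A)
\end{equation}
are total among biadapted processes. Taking Riemann sums for these, we see that $\int_IU\#dS\in L^2(\cF_t\cap\cG_s)$ for every biadapted $U$.

Call a biadapted process $U$ \emph{admissible} if $U_u\in D(\delta_u^*)$ almost everywhere and $u\mapsto\delta_u^*U_u$ belongs to $L^1([0,T];L^2(M))$. In that case put
\[
Z_I(U)=\int_IU\#dS-\int_I\delta_u^*U_u\,du\ \in L^2(\cF_t\cap\cG_s).
\]
For example, $Z_I(1\otimes_i1)=\beta_I^i$.

\begin{proposition}\label{mart}
If $U$ is admissible, then $Z_I(U)\in L^2(\cG_s)\ominus L^2(\cG_t)$.
\end{proposition}

\begin{proof}
By (R.1) and Lemma \ref{free}, it suffices to show that $Z_I(U)\perp\alpha_t(P)$ for all $P\in A$. Take $K$ as in (R.3). Lemma \ref{ito} gives
\[
\alpha_t(P)=\alpha_u(K_u)+\int_u^t\alpha_v(\delta K_v)\#dS_v\qquad(u\le t),
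\]
and so $\alpha_u(K_u)=E_{\cF_u}\alpha_t(P)$. By the definition of $\cC$, the pair $(\alpha_u(K_u),\alpha_u(\delta K_u))$ is in the graph of $\overline\delta_u$. Therefore
\begin{align*}
\Bigl\la\int_IU\#dS,\alpha_t(P)\Bigr\ra
&=\int_I\la U_u,\alpha_u(\delta K_u)\ra\,du\\
&=\int_I\la\delta_u^*U_u,\alpha_u(K_u)\ra\,du
=\int_I\la\delta_u^*U_u,\alpha_t(P)\ra\,du .\qedhere
\end{align*}
\end{proof}

\subsection{The reversed Brownian motion}
The next lemma is the only estimate relating the two directions of time.

\begin{lemma}\label{ends}
Let $(a_u)$ and $(b_u)$ be norm bounded families in $M$. Suppose that each is either $L^2$-continuous or a martingale for $(\cF_u)$. Then
\[
a_t\,\beta_I^i\,b_t\approx a_s\,S_I^i\,b_s .
\]
\end{lemma}

\begin{proof}
We may assume $\|a_u\|,\|b_u\|\le1$. By \eqref{fv}, $a_t\beta_I^ib_t\approx a_tS_I^ib_t$. Next,
\[
\|a_tS_I^ib_t-a_sS_I^ib_s\|_2\le2\sqrt{|I|}\,\bigl(\|a_I\|_2+\|b_I\|_2\bigr).
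\]
Finally $\sum_I|I|\,\|a_I\|_2^2\to0$, because $\max_I\|a_I\|_2\to0$ for a continuous family, while $\sum_I\|a_I\|_2^2\le1$ for a martingale. The same holds for $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The increments of $\overline S$ are the $-\beta_I$. They satisfy $\|\beta^i_I\|\le2\sqrt{|I|}+\int_I\|\xi^i_u\|\,du$, and $E_{\cG_t}(\beta^i_I)=0$ by Proposition \ref{mart}. By Lemma \ref{levy}, it remains to prove that
\[
\tau(\beta_J^i\,c\,\beta_J^j\,d)=1_{i=j}\,|J|\,\tau(\eta(c)d)\qquad\text{for }J=[v,w]\text{ and }c,d\in\cG_w .
\]
For $u\le w$ put $c_u=E_u(c)$ and $d_u=E_u(d)$. By Lemma \ref{free}, $c_u=E_{\cF_u}(c)$ and $d_u=E_{\cF_u}(d)$, so these are bounded martingales. Along partitions of $J$,
\[
\tau(\beta_J^ic\beta_J^jd)
=\sum_I\tau(\beta_I^ic\beta_I^jd)
=\sum_I\la c_t^*\beta_I^i,\beta_I^jd_t\ra
=\sum_I\la c_s^*S_I^i,S_I^jd_s\ra+o(1).
\]
In the first equality the cross terms vanish because $E_{\cG_t}(\beta_I)=0$. The second is Lemma \ref{free}. The third follows from Lemma \ref{ends} and the Cauchy--Schwarz inequality, since $\sum_I\|S_I^i\|_2^2=|J|$. By \eqref{cov} and $B\subset N_s$, the terms of the last sum are $1_{i=j}|I|\,\tau(\eta(c_s)d_s)=1_{i=j}|I|\,\tau(\eta(c)d)$.
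\end{proof}

\subsection{Backward integrals and the reversed SDE}
We can now integrate against $\overline S$. Call $U\in L^2([0,T];\cH)$ \emph{backward adapted} if $U_u\in\cH(\cG_u)$ almost everywhere, and set
\[
\int_IU\#\db=-\int_{T-t}^{T-s}U_{T-u}\#d\overline S_u\ \in L^2(\cG_s)\ominus L^2(\cG_t).
\]
This backward integral is isometric, and it sends $1_I\,a\otimes_ib$ to $a\beta_I^ib$ for $a,b\in\cG_t$.

\begin{proposition}\label{identity}
If $U$ is admissible, then for every interval $J\subset[0,T]$,
\[
\int_JU\#\db=\int_JU\#dS-\int_J\delta_u^*U_u\,du .
\]
\end{proposition}

\begin{proof}
First let $U$ have the form \eqref{elem}. Lemma \ref{ends}, together with \eqref{freeze} for $S$ and for $\overline S$, gives
\[
\int_IU\#dS\ \approx\ a_sS_I^ib_s\ \approx\ a_t\beta_I^ib_t\ \approx\ \int_IU\#\db .
\]
For each of the two integrals, and for every partition, the sum of the squared norms is $\int_J\|U_u\|^2du$. So the relation $\int_IU\#dS\approx\int_IU\#\db$ extends by linearity and density to all biadapted $U$.

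Now let $U$ be admissible and put $R_I=Z_I(U)-\int_IU\#\db$. By what we have just shown and \eqref{fv}, $R_I\approx0$. By Proposition \ref{mart}, $R_I\in L^2(\cG_s)\ominus L^2(\cG_t)$, so the sum $R_J=\sum_IR_I$ is orthogonal. Hence $\|R_J\|_2^2=\sum_I\|R_I\|_2^2\to0$, that is, $R_J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The process $U_u=\alpha_u(\delta P)$ is admissible, by \eqref{lap} and (R.2). On $J=[T-t,T]$, equation \eqref{sde} and Proposition \ref{identity} give
\[
\alpha_T(P)-\alpha_{T-t}(P)=\int_J\bigl(L_u(P)+\delta_u^*\delta_u\alpha_u(P)\bigr)\,du+\int_JU\#\db .
\]
This is the stated equation. The form of the drift follows from \eqref{lap}:
\[
-L_u(P)-\delta_u^*\delta_u\alpha_u(P)=\alpha_u(\delta P)\#\bigl(-\alpha_u(Q)-\xi_u\bigr)+\Lambda_u(P).
\]
The drift is measurable in $L^q$, since the $L^2$ and $L^q$ topologies agree on bounded subsets of $M$. Its operator norm is integrable by (R.2).
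\end{proof}

\section{Applications to free Brownian motion}

\subsection{Checking the assumptions}\label{example}
Let $X=(X^1,\dots,X^p)$ be self-adjoint and algebraically free over $B$. Let $S$ be a Brownian motion free from $X$ over $B$, and put $X_t=X+S_t$. Take $A=B\la x_1,\dots,x_p\ra$, $\alpha_t(x_i)=X_t^i$ and $Q=0$. Let $\delta$ be the free difference quotient, $\delta_ix_j=1_{i=j}\,1\otimes1$.

We quote two basic facts, from \cite[Proposition 3.7 and Corollary 3.9]{Vo} and, for general $\eta$, \cite[Propositions 3.11 and 3.12]{Sh00}. The conjugate variables exist for $t>0$, and
\begin{equation}\label{xi}
\xi_t^i=t^{-1}E_t(S_t^i),\qquad\xi_t^i=E_t(\xi_s^i)\quad\text{whenever $s\le t$ and $\xi^i_s\in L^2(N_s)$ exists.}
\end{equation}
We also use the following remark. If $(e_u)$ is a monotone family of orthogonal projections and $y$ is a vector, then $\|e_uy-e_vy\|^2=\bigl|\|e_uy\|^2-\|e_vy\|^2\bigr|$. So $u\mapsto e_uy$ is continuous off a countable set, and hence strongly measurable.

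\begin{proposition}\label{check}
The process $X_t$ satisfies \textup{(S)} and \textup{(R)} for every $T$.
\end{proposition}

\begin{proof}
Expand $\alpha_t(P)-\alpha_s(P)$ in powers of $S_I$, as in Lemma \ref{levy}. The linear part is $\alpha_s(\delta P)\#S_I$. The quadratic part has norm $O(|I|)$ and conditional expectation $|I|\Lambda_s(P)$ on $\cF_s$. The rest is $O(|I|^{3/2})$. Along a partition the centered quadratic parts are orthogonal, so their sum tends to $0$ in $L^2$. This proves \eqref{sde}.

The solution is strong, so (R.1) holds as in Remark \ref{compare}. By \eqref{xi} and Lemma \ref{free}, $\|\xi_t^i\|\le2/\sqrt t$ and $\xi_t^i=E_{\cG_t}(\xi_s^i)$ for $0<s\le t$. This gives (R.2).

For (R.3) we iterate the generator, as in \cite{D14}. Define $\Delta_u:A\to A$ on a monomial $w$ by $\Delta_uw=\sum w'\eta(\alpha_u(w''))w'''$, summed over all factorizations $w=w'x_iw''x_iw'''$. Then $L_u=\alpha_u\circ\Delta_u$, and $\Delta_u$ lowers the degree. Thus
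\[
K_u=P+\sum_{k\ge1}\int_{u<u_1<\dots<u_k<t}\Delta_{u_1}\cdots\Delta_{u_k}P\;du_1\cdots du_k
\]
is a finite sum. Each integrand is a finite sum of monomials whose coefficients in $B$ are norm continuous in $(u_1,\dots,u_k)$, so it is continuous in $\cC$. Hence $K\in C^1([0,t];\cC)$, and differentiation gives $\alpha_u(\dot K_u)=-L_u(K_u)$.
\end{proof}

\subsection{Regularity of reversed martingales}
We return to the general assumptions (S) and (R). For $U\in\cH$, define $\la U,U\ra_M\in L^1(M)_+$ by $\tau(\la U,U\ra_M\,c)=\la U,Uc\ra$ for $c\in M$. This is the quadratic form of the pairing $\la a\otimes_ib,c\otimes_jd\ra_M=1_{i=j}\,b^*\eta(a^*c)d$. It maps $\cH(N)$ continuously into $L^1(N)$ whenever $B\subset N$.

The following is the regularity part of \cite[Proposition 21]{D14}.

\begin{proposition}\label{reg}
Let $r<T$ and $Y\in L^2(N_r)$. For $u\in[r,T]$ put $Y_u=E_u(Y)=E_{\cG_u}(Y)$.
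\begin{enumerate}
\item $Y_u\in D(\overline\delta_u)$ for almost every $u$, and $W_u=\overline\delta_uY_u$ is a biadapted process on $[r,T]$.
\item For $I\subset[r,T]$, the orthogonal projection of $Y_I$ onto the space of all backward integrals is $\int_IW\#\db$. In particular,
\[
\int_s^t\|\overline\delta_uY_u\|^2\,du\le\|Y_s\|_2^2-\|Y_t\|_2^2 .
\]
\item If $Y\in N_r$, then $\int_r^T\la W_u,W_u\ra_M\,du\in L^q(M)$ for all $q<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Processes on $[r,T]$ are extended by zero. By the Riesz theorem there is a backward adapted process $W$ on $[r,T]$ such that
\begin{equation}\label{riesz}
\int_r^T\la W_u,U_u\ra\,du=-\Bigl\la Y,\int_r^TU\#\db\Bigr\ra
\end{equation}
for all backward adapted $U$. Since $-Y_I=(E_{\cG_s}-E_{\cG_t})Y$, the projection of $Y_I$ is $\int_IW\#\db$. So (1) and (2) will follow once we identify $W_u$ with $\overline\delta_uY_u$.

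We first show that $W$ is biadapted. Take $J=[v,w]\subset[r,T]$ and $a,b\in\cG_w$. For $u\in J$ put $a_u=E_u(a)=E_{\cF_u}(a)$, and define $b_u$ in the same way. Lemma \ref{free} gives $\la Y,a\beta_I^ib\ra=\la Y,a_t\beta_I^ib_t\ra$ for $I\subset J$. By \eqref{riesz} and dominated convergence,
\[
\int_J\la W_u,a\otimes_ib\ra\,du=\sum_I\int_I\la W_u,a_t\otimes_ib_t\ra\,du\longrightarrow\int_J\la W_u,a_u\otimes_ib_u\ra\,du .
\]
Let $\pi$ be the orthogonal projection onto the biadapted processes. It sends $1_J\,a\otimes_ib$ to $1_J(u)\,a_u\otimes_ib_u$. Thus $W-\pi W$ is orthogonal to every backward adapted process, and so $W=\pi W$.

Next apply Lemma \ref{field} on $[r,T]$ to the maps $u\mapsto(\alpha_u(P),\alpha_u(\delta P))\in L^2(M)\oplus\cH$, for which $\cK_u$ is the graph of $\overline\delta_u$. Let $(V_u,U_u)_u$ be the component of $(Y_u,W_u)_u$ in $\Gamma^\perp$. Almost everywhere, $(V_u,U_u)$ lies in $L^2(N_u)\oplus\cH(N_u)$ and is orthogonal to that graph. This means that $U$ is admissible, with $\delta_u^*U_u=-V_u$. Since $Y\in L^2(\cF_r)$ is orthogonal to $\int_r^TU\#dS$, equation \eqref{riesz} and Proposition \ref{identity} give
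\[
\int_r^T\la W_u,U_u\ra\,du=\int_r^T\la Y,\delta_u^*U_u\ra\,du=-\int_r^T\la Y_u,V_u\ra\,du .
\]
So $(Y_u,W_u)_u$ is orthogonal to its own component in $\Gamma^\perp$, and therefore belongs to $\Gamma$. This proves (1) and (2).

For (3) we use the noncommutative Burkholder inequality of Junge and Xu \cite{JX}. It implies that, for $1\le q<\infty$, a finite martingale $(y_k)$ with conditional expectations $(\mathcal E_k)$ satisfies
\[
\Bigl\|\sum_{k\ge1}\mathcal E_{k-1}\bigl(|y_k-y_{k-1}|^2\bigr)\Bigr\|_q\le C_q\max_k\|y_k\|_{2q}^2 .
\]
The space of backward integrals over $I$ is a right $\cG_t$-module, so the projection onto it commutes with right multiplication by $c\in\cG_t$. By (2), $\int_I\|W_uc\|^2du\le\|Y_Ic\|_2^2$. With $G_u=\la W_u,W_u\ra_M\in L^1(N_u)$, this says that
\[
0\le E_{\cG_t}\int_IG_u\,du\le E_{\cG_t}(Y_I^*Y_I).
\]
Hence the sums $\Sigma=\sum_IE_{\cG_t}\int_IG_u\,du$, over partitions of $[r,T]$, are bounded in each $L^q$. For $c\in M$, dominated convergence gives
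\[
\tau(c\Sigma)=\sum_I\int_I\tau(E_{\cG_t}(c)G_u)\,du\longrightarrow\int_r^T\tau(E_{\cG_u}(c)G_u)\,du=\tau\Bigl(c\int_r^TG_u\,du\Bigr).
\]
By duality, the $L^q$ bounds pass to $\int_r^TG_u\,du$.
\end{proof}

\subsection{Consequence for conjugate variables}
Let $X_t=X+S_t$ be as in Section \ref{example}. Its free Fisher information is $\Phi^*(X_t:B,\eta)=\sum_i\|\xi_t^i\|_2^2$, or $+\infty$ if the conjugate variables do not exist in $L^2$. We recover \cite[Corollary 22]{D14}.

\begin{corollary}\label{conj}
For almost every $u>0$, each $\xi_u^i$ belongs to the domain of the closed free difference quotient $\overline\delta_u$. For $0\le s<t$,
\[
\Phi^*(X_s:B,\eta)\ge\Phi^*(X_t:B,\eta)+\int_s^t\sum_i\|\overline\delta_u\xi_u^i\|^2\,du .
\]
If $s>0$, then $\int_s^t\la\overline\delta_u\xi_u^i,\overline\delta_u\xi_u^i\ra_M\,du\in L^q(M)$ for all $q<\infty$.
\end{corollary}

\begin{proof}
The inequality is trivial if $\Phi^*(X_s:B,\eta)=\infty$, which can only happen for $s=0$. Otherwise Proposition \ref{check} allows us to apply Proposition \ref{reg} with $r=s$, $T=t$ and $Y=\xi_s^i$. By \eqref{xi}, $Y_u=\xi_u^i$, and $Y$ is bounded when $s>0$. Taking $s=1/n$ and $t=n$ gives the first assertion on all of $(0,\infty)$.
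\end{proof}

\end{document}
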